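# When does the norm determine an octonion algebra? Rings of integers and sharp dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gille showed that octonion algebras over rings are not determined by their norms. He asked what happens over rings of integers, and how small the dimension of a counterexample can be. We answer both questions. With finitely many exceptions, octonion algebras over the integers of a number field are determined by their norms if and only if the field has a complex place. Over any ring of integers at most three octonion algebras share a norm, and three is attained. Among finitely generated complex algebras, the least dimension of a counterexample is three, and every variety of dimension at least three has affine open subsets carrying counterexamples. Over a principal ideal domain, infinitely many octonion algebras can share a norm.

## 1. Introduction

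Let $C$ be an octonion algebra over a commutative ring $R$, with norm $n$ and trace $\operatorname{tr}$. Write $C^1$ for its set of elements of norm one. Let $\mathcal N(C)$ be the set of isomorphism classes of octonion $R$-algebras whose norm is isometric to $n$. Thus $C$ is determined by its norm when $|\mathcal N(C)|=1$.

**Previous results.** Octonion algebras are determined by their norms over fields and over $\mathbb Z$ (van der Blij–Springer [BS]). The same holds over local rings (Bix [Bi], see also [GPR]), and hence over zero-dimensional rings. Answering a question of Petersson, Gille [G] found counterexamples over smooth complex algebras of dimension 14, which Brion reduced to 7. Gille's paper ends with two questions:

1. What is the minimal dimension of a counterexample?
2. Are there counterexamples over rings of integers?

Alsaody and Gille [AG] proved that $\mathcal N(C)$ consists of the isotopes of $C$. Asok, Hoyois and Wendt [AHW] studied generically split algebras on smooth affine varieties. Over $\mathbb C$, they proved that norms determine octonion algebras in dimension at most 2. They also proved that generically split algebras with trivial spinor bundle are split in dimension at most 4, and they gave a counterexample in dimension 5. To my knowledge, the case of arbitrary norms on complex varieties of dimensions 3 and 4 remained open, as did Question 2.

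**New results.**

**Theorem A.** *Let $R$ be the ring of integers of a number field $K$.*

1. *Every octonion $R$-algebra satisfies $|\mathcal N(C)|\le 3$. Moreover, $|\mathcal N(C)|=1$ unless $C$ is totally definite and $C^1$ is a cyclic group of order divisible by $6$ or the binary tetrahedral group.*
2. *If $K$ is totally real of root discriminant at least $38$, then some octonion $R$-algebra is not determined by its norm. Consequently, with finitely many exceptions, octonion $R$-algebras are determined by their norms if and only if $K$ has a complex place.*
3. *There is a counterexample over $\mathbb Z[\sqrt7]$. The value $|\mathcal N(C)|=3$ occurs for infinitely many real quadratic fields. There are also three pairwise non-isomorphic octonion algebras with the same norm over the polynomial ring $\mathbb Z[t]$.*

In particular, the minimal Krull dimension of a counterexample is one. I do not determine the finite set of exceptions in (2), which contains $\mathbb Q$.

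**Theorem B.** *Let $k$ be an algebraically closed field of characteristic $\ne2,3$, and $A$ a finitely generated $k$-algebra.*

1. *If $\dim A\le2$, every octonion $A$-algebra is determined by its norm. No smoothness is assumed.*
2. *There is a counterexample on the smooth rational affine threefold*
$$\bigl(\mathbb P^2_k\smallsetminus\{xyz=y^3+z^3\}\bigr)\times\bigl(\mathbb A^1_k\smallsetminus\{\pm2\}\bigr).$$
3. *If $A$ is a domain of dimension at least $3$, then for every $N$ there are $0\neq h\in A$ and an octonion $A[1/h]$-algebra $C$ with $|\mathcal N(C)|\ge N$. The same holds for every domain finitely generated over $\mathbb Z$, of characteristic $\neq 2$ and Krull dimension at least $2$.*

**Theorem C.** *Let $K$ have characteristic $\ne2$. Suppose that $K$ is a global field, or a finite separable extension of $k_0(t)$ with $k_0$ Hilbertian. Then every smooth geometrically connected affine $K$-curve has a principal open subset carrying an octonion algebra $C$ with $\mathcal N(C)$ infinite. In particular, this happens over a principal ideal domain $\mathbb Q[x,1/f]$.*

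The counterexamples of [G] and [AHW] have homotopical explanations. Ours are division algebras at the generic point, and anisotropy leaves them with very few norm-one elements and isometries. This use of anisotropy is familiar from the theory of definite forms over polynomial rings; compare [KPS].

Sections 2–5 prove Theorem A. Sections 6–8 prove Theorems B and C. We use freely that algebra isomorphisms preserve norms, and that any two octonions generate an associative subalgebra.

## 2. Isotopes and cubes

For $a,b\in C^1$, let $C^{a,b}$ be the module $C$ with product $(xa)(by)$. Put $C^a=C^{a,a^{-1}}$. This algebra has the same identity and the same norm as $C$. (The symbol $C^1$ always denotes the set of norm-one elements.)

We need two results of Alsaody and Gille.

* Every member of $\mathcal N(C)$ is represented by some $C^{a,b}$ with $a,b\in C^1$ [AG, Corollary 6.7].
* There are isomorphisms $C^c\cong C^{1,c}$ and $C^{a,b}\cong C^{1,aba}\cong C^{1,ba^{-1}}\cong C^{1,a^{-1}b}$ [AG, §2.2]. The first of the latter three is due to McCrimmon.

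**Lemma 2.1.** *The map $C^1\to\mathcal N(C)$, $c\mapsto[C^c]$, is surjective, and $C^{ca^3}\cong C^c$ for all $a,c\in C^1$.*

*Proof.* Surjectivity is immediate. Taking $b=ca$ gives $C^{aca^2}\cong C^c\cong C^{a^{-1}ca}$. Apply the second isomorphism with $aca^2$ in place of $c$. ∎

## 3. At most three algebras share a norm

Let $\mathbb H=(-1,-1)_{\mathbb Q}$ and let $\Lambda\subset\mathbb H$ be the Hurwitz order. Its unit group $T$ is the binary tetrahedral group. Put
$$\omega=\tfrac12(-1+i+j+k),\qquad \rho=i-j.$$
Then $\omega^3=1$, $\rho^2=-2$, and $\rho$ is orthogonal to $\mathbb Q(\omega)$. The ideal $\Lambda\rho=\rho\Lambda$ is two-sided. The dual of $\Lambda$ for the form $\operatorname{tr}(x\bar y)$ is $\Lambda\rho/2$, which contains $\Lambda$ with index 4.

**Lemma 3.1.** *Let $R$ be the ring of integers of a totally real field $K$, and $\Lambda_R=\Lambda\otimes R$.*

1. *The norm-one elements of $\Lambda_R$ are the elements of $T$.*
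2. *Let $C\supset\Lambda_R$ be a totally definite octonion $R$-algebra. If $x\in C^1$ is not in $\mathbb H_K$, then its orthogonal projection to $\mathbb H_K$ is $0$ or belongs to $T\rho/2$.*

*Proof.* For a nonzero $y\in R$, the mean of the squares of its conjugates is at least 1, with equality only for $y=\pm1$. This follows from the arithmetic–geometric mean inequality.

(1) Write the element as $\frac12(x_0+x_1i+x_2j+x_3k)$. The $x_r\in R$ are congruent modulo $2R$, and $\sum x_r^2=4$. For $r\ne s$, the integers $y=(x_r+x_s)/2$ and $z=(x_r-x_s)/2$ satisfy $y^2+z^2\le2$ in every embedding. If both are nonzero, both are $\pm1$, so one coordinate is $\pm2$ and the others vanish. Otherwise $x_r=\pm x_s$ for all $r,s$, and all coordinates are $\pm1$.

(2) The projection lies in the dual of $\Lambda_R$, so it equals $w\rho/2$ with $w\in\Lambda_R$. Its norm is $n(w)/2$, so all conjugates of $n(w)$ lie in $[0,2)$. The first remark, applied to $n(w)-1$, gives $n(w)\in\{0,1\}$. Now use (1). ∎

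*Proof of Theorem A(1).* If $C$ is not totally definite, the following standard argument applies. An algebra with the same norm is isomorphic to $C$ over $K$. It is also isomorphic to $C$ over every completion of $R$, since both split there by Lang's theorem and Hensel's lemma. The group $\operatorname{Aut}(C_K)$ is simply connected and is noncompact at some infinite place. Strong approximation [PR, Theorem 7.12] gives an isomorphism over $R$.

Now let $C$ be totally definite, so that $C^1$ is finite. Any two of its elements generate a finite subgroup $H$ of the real unit quaternions. Such a group is cyclic, binary dihedral, binary tetrahedral, binary octahedral or binary icosahedral. Let $H^{(3)}$ be the subgroup generated by cubes. It has index 3 if $H$ is binary tetrahedral or cyclic of order divisible by 3. Otherwise it equals $H$. By Lemma 2.1, the class of $C^c$ for $c\in H$ depends only on $cH^{(3)}$.

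Suppose $C^a\not\cong C$. If also $C^b\not\cong C$, take $H=\langle a,b\rangle$. Neither $a$ nor $b$ lies in $H^{(3)}$, so $b\in a^{\pm1}H^{(3)}$. Therefore
$$\mathcal N(C)=\{[C],[C^a],[C^{a^{-1}}]\}.$$

To determine $C^1$, we may replace $a$ by its 3-primary part. If $a$ commutes with all of $C^1$, then $C^1$ lies in the field $K(a)$. It is then cyclic of order divisible by 6.

Otherwise some $\langle a,b\rangle$ is noncommutative, hence binary tetrahedral. Identify its $K$-span with $\mathbb H_K$ so that this group is $T$ and $a=\omega$. No element of $C^1$ is orthogonal to $K(\omega)$, since together with $\omega$ it would generate a binary dihedral group. But if $x\in C^1\smallsetminus\mathbb H_K$, Lemma 3.1(2) shows that $w^{-1}x$ is orthogonal to $K(\omega)$ for some $w\in T$. Hence $C^1\subset\mathbb H_K$. So $C^1$ is a finite quaternion group which contains $T$ and is not generated by cubes. It must be $T$. ∎

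## 4. Octonion algebras from quaternion ideals

Let $\mathbb O=\mathbb H\oplus\mathbb H\ell$, with product
$$(a+b\ell)(c+d\ell)=(ac-\bar db)+(da+b\bar c)\ell.$$
We use the following model of the Coxeter–Dickson order:
$$\mathcal O=\Lambda+\Lambda\ell+\mathbb Z[\omega]e,\qquad e=\tfrac12(\rho+\rho\ell).$$

This is an octonion $\mathbb Z$-algebra. Indeed, at an odd prime it is the Cayley–Dickson double of an Azumaya quaternion algebra. At 2, double the étale algebra $\mathbb Z_2[\omega]$ first by $e$ and then by $\ell$. Each has norm one and is orthogonal to the preceding algebra. The resulting octonion algebra contains $\rho=e-e\ell$, so it contains $\mathcal O\otimes\mathbb Z_2$. The two lattices coincide because both have unit discriminant.

From the definition, $\mathcal O\cap\mathbb H=\Lambda$ and $\mathcal O\cap\mathbb H\ell=\Lambda\ell$. The projection of $\mathcal O$ to $\mathbb H\ell$ is $(\Lambda\rho/2)\ell$.

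For a quaternion $q$ of norm one, the map
$$\theta_q(a+b\ell)=a+(qb)\ell$$
is an automorphism. Let $K$ be totally real with ring of integers $R$, and let $q=(q_{\mathfrak p})$ be a finite adele of $\mathbb H_K$ of norm one. Define lattices $C_q\subset\mathbb O_K$ and $I\subset\mathbb H_K$ by their completions:
$$(C_q)_{\mathfrak p}=\theta_{q_{\mathfrak p}}(\mathcal O\otimes R_{\mathfrak p}),\qquad I_{\mathfrak p}=q_{\mathfrak p}(\Lambda\otimes R_{\mathfrak p}).$$
Then $C_q$ is a totally definite octonion $R$-algebra, and
$$C_q\cap\mathbb H_K=\Lambda_R,\qquad C_q\cap\mathbb H_K\ell=I\ell,\qquad \operatorname{pr}_{\mathbb H_K\ell}(C_q)=(I\rho/2)\ell. \tag{4.1}$$
Let $\Lambda_I=\{x\in\mathbb H_K:xI\subset I\}$ be the left order of $I$.

**Proposition 4.1.** *Put $C=C_q$, and suppose that $\Lambda_I^\times$ has no element of order $3$. Then $C$, $C^\omega$, $C^{\omega^2}$ are not all isomorphic. If in addition $\Lambda_I$ has no element of norm $2$, they are pairwise non-isomorphic.*

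*Proof.* First we show that $C^1=T$. Otherwise Lemma 3.1 and (4.1) give an element of norm 1 in $I$, or one of norm $1/2$ in $I\rho/2$. In both cases $I$ contains an element of norm one. This element generates $I$, as one sees locally. Then $\Lambda_I$ is conjugate to $\Lambda_R$, which contains $\omega$, a contradiction.

Let $u\ne v$ belong to $\{1,\omega,\omega^2\}$, and let $\varphi:C^u\to C^v$ be an isomorphism. It preserves $T$, hence $\mathbb H_K$ and its orthogonal complement. Both products restrict to the usual product on $\mathbb H_K$.

The automorphisms of $\mathbb H_K$ preserving $T$ form a group $S_4$. Its subgroup $A_4$ is generated by the conjugations by elements of order 3 in $T$, and conjugation by $\rho$ is odd. In an octonion algebra, conjugation by an element of cube 1 is an automorphism [CS, Chapter 8]. Composing with such automorphisms of $C^v$, we may assume that
$$\varphi(c+b\ell)=\gamma c\gamma^{-1}+\psi(b)\ell,\qquad\gamma\in\{1,\rho\}.$$

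In $C^u$, the product of $c\in\mathbb H_K$ and $b\ell$ is $(bu^{-1}cu)\ell$. Hence
$$\psi(bu^{-1}cu)=\psi(b)\,v^{-1}\gamma c\gamma^{-1}v.$$
Setting $b=1$ shows that $\psi(b)=\beta bw$ for some $\beta\in\mathbb H_K$, where $w=u^{-1}\gamma^{-1}v$. Since $\psi$ is an isometry, $n(\beta)=n(\gamma)$. Since $\psi(I)=I$, we have $\beta I=Iw^{-1}\subset I$. Thus $\beta\in\Lambda_I$.

Suppose $\gamma=1$. Then $w$ has order 3, while $\beta$ has finite order $r$ prime to 3. For $x\in C$ we have $\varphi(x)-x\in C\cap\mathbb H_K\ell$. By (4.1), $\psi$ acts trivially on the nonzero group $(I\rho/2)/I$. So does $\psi^r$, which is right multiplication by $w^r$. Since $1+w^r+w^{2r}=0$, this group is killed by 3. It is also killed by 2, a contradiction.

Thus every isomorphism between two distinct members of our triple is odd on $\mathbb H_K$, and yields an element of norm 2 in $\Lambda_I$. The composite of two odd isomorphisms is even, so both assertions follow. ∎

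## 5. Existence of the ideals

### 5.1. Counting elements of order three

Let $K$ be totally real, of degree $m$, discriminant $d$, class number $h$ and narrow class number $h^+$. Let $s$ be the number of primes above 2. Put $L=K(\omega)$, with quadratic character $\chi$ and relative discriminant $\mathfrak d$. Write $3R=\mathfrak f^2\mathfrak d$, so that $\mathfrak f$ is the conductor of $R[\omega]$. Set
$$\Phi=\sum_{\mathfrak a\mid\mathfrak f}N\mathfrak a\prod_{\mathfrak p\mid\mathfrak a}\Bigl(1-\frac{\chi(\mathfrak p)}{N\mathfrak p}\Bigr),\qquad \Pi=\prod_{\mathfrak p\mid2}\Bigl(1+\frac{\chi(\mathfrak p)}{N\mathfrak p}\Bigr).$$
Let $c=1$ if $L/K$ ramifies at a finite prime, and $c=2$ otherwise.

**Proposition 5.1.** *Suppose that*
$$E_K:=\frac{c\,2^{s-m}\,L(0,\chi)\,\Phi}{|\zeta_K(-1)|\,\Pi}\le2.$$
*Then $q$ can be chosen so that $\Lambda_I^\times$ has no element of order $3$.*

*Proof.* Let $\mathcal X$ be the set of classes of locally principal right fractional ideals of $\Lambda_R$. For $[I]\in\mathcal X$, let $w_I=[\Lambda_I^\times:R^\times]$, and let $r_I$ be the number of elements of order 3 in $\Lambda_I^\times$.

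*Local data.* At an odd prime the completed order $\Lambda_{\mathfrak p}$ is $M_2(R_{\mathfrak p})$. Every quadratic order then has exactly one conjugacy class of optimal embeddings.

At $\mathfrak p\mid2$ we have $\Lambda_{\mathfrak p}=S_{\mathfrak p}\oplus S_{\mathfrak p}\rho$, where $S_{\mathfrak p}=R_{\mathfrak p}\otimes\mathbb Z[\omega]$ is étale. The quotient by the radical is $S_{\mathfrak p}/\mathfrak pS_{\mathfrak p}$, so the Eichler symbol is $\chi(\mathfrak p)$.

There are exactly two conjugacy classes of embeddings of $S_{\mathfrak p}$. Indeed, the image $\omega'$ of $\omega$ reduces to $\omega$ or $\omega^2$ modulo the radical, and this reduction is invariant under conjugation by units. If it is $\omega$, then $\sum_{r=0}^2\omega'^r\omega^{-r}$ is a unit conjugating $\omega$ to $\omega'$. The other case is symmetric.

At every prime, the norm maps $\Lambda_{\mathfrak p}^\times$ onto $R_{\mathfrak p}^\times$.

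*Global sums.* The reduced discriminant of $\Lambda_R$ is $2R$. Eichler's mass formula [V, Main Theorem 26.1.5] gives
$$\sum_{\mathcal X}\frac1{w_I}=2^{1-m}h\,|\zeta_K(-1)|\cdot2^m\,\Pi. \tag{5.1}$$

For an $R$-order $S\subset L$, the number of conjugacy classes of optimal embeddings $S\to\Lambda_I$, summed over $\mathcal X$, is $|\operatorname{Pic}S|$ times the product of the local embedding numbers [V, Theorem 30.4.7]. For $S\supset R[\omega]$ this product is $2^s$. Each conjugacy class contains $w_I/[S^\times:R^\times]$ embeddings. Hence
$$\sum_{\mathcal X}\frac{r_I}{w_I}=2^s\sum_{S\supset R[\omega]}\frac{|\operatorname{Pic}S|}{[S^\times:R^\times]}=2^s\cdot2^{1-m}h\,L(0,\chi)\,\Phi. \tag{5.2}$$
The last equality uses the class number formula for orders, and the analytic formula $h_L/[O_L^\times:R^\times]=2^{1-m}hL(0,\chi)$.

*Restricting the norm.* The reduced norm maps $\mathcal X$ onto the narrow class group. Let $\mathcal X_0$ be the fibre over the identity. By the Hasse–Schilling norm theorem and the local surjectivity of the norm on units, each class in $\mathcal X_0$ comes from an adele $q$ of norm one.

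The contribution of $\mathcal X_0$ to (5.1) is exactly $1/h^+$ of the total. Indeed, the weights $1/w_I$ are the volumes of the double cosets for a right-invariant measure on $\mathbb H_K^\times\backslash\widehat{\mathbb H}_K^\times/\widehat R^\times$. Right translations permute the fibres of the norm transitively.

The contribution of $\mathcal X_0$ to (5.2) is at most $c/h^+$ of the total. To see this, fix $S$. The embedding classes, taken over all of $\mathcal X$, are parametrized by
$$L^\times\backslash\{\beta\in\widehat{\mathbb H}_K^\times:\ L\cap\beta\widehat\Lambda_R\beta^{-1}=S\}/\widehat\Lambda_R^\times.$$
Left multiplication by $\widehat L^\times$ permutes this set and translates norm classes by $N_{L/K}(\widehat L^\times)$. By class field theory, the image of this group in the narrow class group has index $c$. So $h^+/c$ fibres, including the identity fibre, contribute equally.

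It follows that the average of $r_I$ over $\mathcal X_0$, with weights $1/w_I$, is at most $E_K\le2$. Each $r_I$ is even, and the principal class has $r_I=8$. Therefore some class in $\mathcal X_0$ has $r_I=0$. ∎

### 5.2. Proof of Theorem A(2)

We first check that $\Phi\le(N\mathfrak f)^{3/2}$. Suppose $\mathfrak p^a$ exactly divides $\mathfrak f$, with $a\ge1$, and put $Q=N\mathfrak p\ge3$. The local factor of $\Phi$ is at most $Q^a+2(Q^a-1)/(Q-1)$. For $a=1$ this is $Q+2\le Q^{3/2}$. For $a\ge2$ it is at most $2Q^a\le Q^{3a/2}$.

The completed function
$$\xi(z)=(d\,N\mathfrak d)^{z/2}\Bigl(\pi^{-(z+1)/2}\,\Gamma\bigl(\tfrac{z+1}2\bigr)\Bigr)^mL(z,\chi)$$
is entire and satisfies $\xi(z)=\xi(1-z)$. For real $z>1$, its Hadamard product gives $\xi'(z)/\xi(z)=\sum\operatorname{Re}(z-z_0)^{-1}\ge0$, where $z_0$ runs over the zeros. Thus $L(0,\chi)=\xi(1)\le\xi(3/2)$, and
$$L(0,\chi)\,\Phi\le(3^md)^{3/4}\bigl(\pi^{-5/4}\Gamma(5/4)\bigr)^mL(3/2,\chi).$$
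Also $|\zeta_K(-1)|=d^{3/2}(2\pi^2)^{-m}\zeta_K(2)$. Since $c\le2$, we obtain
$$\frac{E_K}2\le d^{-3/4}\bigl((3\pi)^{3/4}\Gamma(5/4)\bigr)^m\prod_{\mathfrak p}\lambda_{\mathfrak p},$$
where, with $Q=N\mathfrak p$,
$$\lambda_{\mathfrak p}=2\,\frac{1-\chi(\mathfrak p)Q^{-1}}{1-\chi(\mathfrak p)Q^{-3/2}}\quad(\mathfrak p\mid2),\qquad \lambda_{\mathfrak p}=\frac{1-Q^{-2}}{1-Q^{-3/2}}\quad(\mathfrak p\nmid2).$$

For $\mathfrak p\mid2$ we have $\lambda_{\mathfrak p}\le9/4$. This is clear if $\chi(\mathfrak p)=1$. Otherwise $Q$ is an odd power of 2; the bound is clear for $Q\ge8$, and $Q=2$ gives $2.216\ldots$.

For odd primes, $\lambda_{\mathfrak p}$ exceeds 1 and decreases with $Q$. Their product is therefore at most the $m$-th power of
$$\frac{(1-2^{-3/2})\,\zeta(3/2)}{(1-2^{-2})\,\zeta(2)}<1.37.$$
Finally $(3\pi)^{3/4}\Gamma(5/4)<4.88$. Since $4.88\cdot2.25\cdot1.37<15.1$, we get
$$E_K/2\le 15.1^m\,d^{-3/4}.$$
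As $38^{3/4}>15.3$, Propositions 5.1 and 4.1 give a counterexample whenever $d^{1/m}\ge38$.

By Odlyzko's unconditional bound [O], totally real fields of sufficiently large degree have root discriminant greater than 60. By Hermite's theorem, only finitely many totally real fields then have root discriminant below 38. Fields with a complex place are covered by Theorem A(1). ∎

### 5.3. Proof of Theorem A(3)

*The ring $\mathbb Z[\sqrt7]$.* Here $m=2$, $s=1$ and $\Pi=1/2$. The prime 3 is unramified in $K$, so $\Phi=c=1$. Siegel's formula, with $\sigma_1$ the sum of divisors, gives
$$\zeta_K(-1)=\tfrac1{60}\bigl(\sigma_1(7)+2\sigma_1(6)+2\sigma_1(3)\bigr)=\tfrac23.$$
Since $\mathbb Q(\sqrt{-21})$ has class number 4, we have $L(0,\chi)=L(0,\chi_{-3})L(0,\chi_{-84})=4/3$. Hence $E_K=2$, and Propositions 5.1 and 4.1 apply.

*Three classes.* Take $p=47$. Up to sign, $\Lambda$ has 23 nonscalar elements of norm 1 or 2. Their discriminants lie between $-8$ and $-1$, so they remain nonscalar in $\Lambda/p\Lambda\cong M_2(\mathbb F_p)$. Together they fix at most 46 of the 48 points of $\mathbb P^1(\mathbb F_p)$. We can therefore identify $\Lambda\otimes\mathbb Z_p$ with $M_2(\mathbb Z_p)$ so that each of them has a unit as its lower left entry.

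Let $K$ be real quadratic with $pR=\mathfrak p\mathfrak p'$ split. Take
$$q_{\mathfrak p}=\begin{pmatrix}1&1/p\\0&1\end{pmatrix},$$
and let all other components of $q$ be 1.

Let $x\in\Lambda_I$ have norm 1 or 2. Its four coordinates lie in $(2p^2)^{-1}R$, and their conjugates have absolute value at most $\sqrt2$. The two conjugates of an irrational element of $R$ differ by at least $\sqrt d$. So if $d>32p^4$, then $x\in\mathbb H$. As $x$ lies in $\Lambda_R$ locally at every prime other than $\mathfrak p$, including $\mathfrak p'$, we get $x\in\Lambda$.

The upper right entry of $q_{\mathfrak p}^{-1}xq_{\mathfrak p}$ is
$$x_{12}+(x_{11}-x_{22})/p-x_{21}/p^2.$$
It is integral, so $x_{21}$ is not a unit, and $x=\pm1$. Proposition 4.1 and Theorem A(1) now give $|\mathcal N(C_q)|=3$.

*The ring $\mathbb Z[t]$.* The map $\mathbb Z[t]\to\mathbb Z_p[t]$ is flat and is an isomorphism modulo $p$. So we may glue $\mathcal O\otimes\mathbb Z[1/p][t]$ and $\theta_{q(t)}(\mathcal O\otimes\mathbb Z_p[t])$ over $\mathbb Q_p[t]$, where $q(t)=\left(\begin{smallmatrix}1&t/p\\0&1\end{smallmatrix}\right)$. The result is an octonion $\mathbb Z[t]$-algebra $C$ containing $\omega$.

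Specialize $t$ to an element of the preceding ring $R$ that is congruent to 1 modulo $\mathfrak p$ and to 0 modulo $\mathfrak p'$. Then $C$ specializes to $C_q$. Hence $C$, $C^\omega$, $C^{\omega^2}$ are pairwise non-isomorphic. ∎

## 6. Octonion algebras from symmetric matrices

We recall the hermitian construction of Jacobson and Thakur ([T], [GPR]). Let $S/R$ be quadratic étale. Let $(M,H)$ be a nonsingular hermitian $S$-module of rank 3, with $H$ linear in the first variable. Let $\Delta:\bigwedge^3M\to S$ be an isometry from the determinant of $H$ to the unit form. Define a cross product by
$$H(m'',m\times m')=\Delta(m''\wedge m\wedge m').$$
Then $S\oplus M$ is an octonion algebra with product
$$(s,m)(s',m')=\bigl(ss'-H(m,m'),\ sm'+\bar s'm+m\times m'\bigr).$$
Its norm is $s\bar s+H(m,m)$, which does not depend on $\Delta$.

Now let $K$ be any field of characteristic $\ne2$, and $L=K(\sqrt\delta)$ a quadratic field extension with norm-one group $L^1$. Let $Y$ be a normal, geometrically integral projective $K$-variety of positive dimension, with an ample line bundle $\mathcal L$. Let $B$ be a symmetric $3\times3$ matrix of sections of $\mathcal L$. Assume that $f=\det B$ is nonzero and has reduced divisor.

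At the generic point $P$ of a component of this divisor, trivialize $\mathcal L$ and diagonalize $B$ over the local ring:
$$B\simeq\langle\alpha_1,\alpha_2,\varpi\alpha_3\rangle.$$
Here $\varpi$ is a uniformizer and the $\alpha_r$ are units. Let $\epsilon_P$ be the square class of $-\alpha_1\alpha_2$ in the residue field $\kappa(P)$.

Let $U$ be the affine variety $\{f\ne0\}$, with coordinate ring $R$. Put
$$S=R\otimes_KL,\qquad M=H^0(U,\mathcal L)^3\otimes_KL,$$
$$H(m,m')=\frac{m^{\mathsf T}B\,\overline{m'}}f,\qquad\Delta(m_1\wedge m_2\wedge m_3)=\frac{\det(m_1,m_2,m_3)}f.$$
For $u\in L^1$, let $C(u)$ be the octonion $R$-algebra defined by $(M,H,u\Delta)$. All these algebras have the same norm.

**Proposition 6.1.** *Assume that:*

* *(a) the quaternion algebra $(\delta,\epsilon_P)$ over $\kappa(P)$ is a division algebra for every $P$;*
* *(b) every $g\in GL_3(L)$ with $g^{\mathsf T}B\bar g=B$ is scalar.*

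*Then the elements $u$ for which $C(u)$ belongs to a given isomorphism class lie in at most two cosets of $(L^1)^3$.*

*Proof.* By (a), the valuation at $P$ extends uniquely, and without ramification, to a valuation $v$ of $L(Y)$. Also by (a), the residual hermitian forms $\langle\alpha_1,\alpha_2\rangle$ and $\langle1,\alpha_1\alpha_2\rangle$ are anisotropic. Up to the square of a unit, $f=\varpi\alpha_1\alpha_2\alpha_3$. So if $m$ has coordinates $x_1,x_2,x_3$ in the diagonalizing basis, then
$$v(m^{\mathsf T}B\bar m)=\min\{2v(x_1),\,2v(x_2),\,2v(x_3)+1\}, \tag{6.1}$$
$$v\bigl(s\bar s+H(m,m)\bigr)=\min\{2v(s),\,2v(x_3),\,2v(x_1)-1,\,2v(x_2)-1\}. \tag{6.2}$$

*Norm-one elements.* Suppose $(s,m)$ has norm one. By (6.2), $s$ and $x_3$ are integral at $P$, and $x_1,x_2$ are divisible by $\varpi$. Thus $s$ and $Bm/f$ are regular at every $P$, as well as on $U$. By normality they extend to $Y$. The entries of $Bm/f$ then lie in $H^0(Y,\mathcal L^{-1})\otimes L=0$. Hence $m=0$ and $s\in L$. We have shown that $C(u)^1=L^1$.

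*Isometries.* Let $g\in GL_3(S)$ preserve $H$. By (6.1), the standard lattice at $P$ is the set of $m$ with $v(m^{\mathsf T}B\bar m)\ge0$. So $g$ preserves this lattice, and its entries are regular at every $P$. They are therefore constant. By (b), $g$ is a scalar in $L^1$.

*Isomorphisms.* An isomorphism $C(u)\to C(u')$ preserves $L^1$, and hence its $K$-span $L$. It acts on $L$ by the identity or by conjugation. In the first case it restricts to an $S$-linear isometry $g$ of $(M,H)$. Compatibility with the cross products gives $u=u'\det g$, so $u/u'\in(L^1)^3$.

Among three isomorphic algebras $C(u)$, some two are related by an isomorphism that is the identity on $L$. So their parameters cannot lie in three distinct cosets. ∎

*Proof of Theorem B(2).* Take $K=k(t)$, $\delta=t^2-4$, $Y=\mathbb P^2_K$, $\mathcal L=\mathcal O_Y(1)$, and
$$B=\begin{pmatrix}x&y&z\\y&z&0\\z&0&y\end{pmatrix},\qquad f=xyz-y^3-z^3.$$
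The cubic $f=0$ is irreducible, with function field $K(\tau)$ for $\tau=y/z$. The lower right block of $B$ gives $\epsilon_P=-\tau$. Since $\delta$ is not a square in $K$, condition (a) holds.

Write $B=xB_x+yB_y+zB_z$. If $g$ is as in (b), then $\bar g$ commutes with $B_y^{-1}B_z$ and $B_y^{-1}B_x$. The first is a cyclic permutation matrix and the second is a matrix unit. They generate the full matrix algebra, so (b) holds.

The element $u=(t+\sqrt\delta)/2$ lies in $L^1$ and is not a cube in $L=k(u)$. The algebras $C(1)$, $C(u)$, $C(u^2)$ are defined by the same formulas on the stated threefold, and have the same norm there. By Proposition 6.1 they are not all isomorphic, even on the generic fibre over the $t$-line. ∎

## 7. Arbitrary curves and varieties

*Proof of Theorem C.* The field $K$ is Hilbertian; see [FJ] for the standard facts used here. Let $Y^\circ$ be the given curve, $Y$ its regular projective model, and $D=Y\smallsetminus Y^\circ$ the reduced boundary. Take $\mathcal L=\mathcal O_Y(rD)$ with $r$ large.

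*Choice of $B$.* For each $P\in D$, choose a local trivialization of $\mathcal L$, a uniformizer $\varpi_P$, and a unit $a_P$ with nonsquare residue. Consider the symmetric matrices of sections of $\mathcal L$ satisfying
$$B\equiv\operatorname{diag}(1,-a_P,\varpi_P)\pmod{\varpi_P^2}\qquad(P\in D).$$
For large $r$ they form a nonempty affine space $\mathbf A$ over $K$. Moreover, evaluation maps $\mathbf A$ onto the space of 1-jets of symmetric matrices at every geometric point of $Y^\circ$. For every $B\in\mathbf A(K)$, the determinant has a simple zero at each $P\in D$, and $\epsilon_P$ is a nonsquare there.

For general $B$, the six upper triangular entries are linearly independent. This implies (b), because $g$ must then satisfy $g^{\mathsf T}E\bar g=E$ for every symmetric $E\in M_3(K)$.

Vanishing of the determinant to order at least two is a condition of codimension two on 1-jets. So for general $B$, all geometric zeros of $\det B$ on $Y^\circ$ are simple. Such zeros exist, since $3r\deg D>\deg D$.

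Consider the variety
$$W=\{(B,y,V):\ B\in\mathbf A,\ y\in Y^\circ,\ V\in\operatorname{Gr}(2,3),\ \operatorname{rank}B(y)=2,\ B(y)|_V=0\}.$$
It is open in an affine-space bundle over $Y^\circ\times\operatorname{Gr}(2,3)$, so it is geometrically integral. Its fibre over a general $B$ is the étale double cover of the zero scheme of $\det B$ in $Y^\circ$ obtained by adjoining the square roots of the $\epsilon_P$. Thus $W\to\mathbf A$ is finite étale over a dense open subset.

By Hilbert irreducibility, we can choose a general $B\in\mathbf A(K)$ whose fibre is the spectrum of a field. Then $\det B$ has reduced divisor, (b) holds, and every $\epsilon_P$ is a nonsquare.

*Choice of $\delta$.* By a place we mean a finite place of residue characteristic $\ne 2$ in the global case, and a place trivial on $k_0$ in the other case. Let $\kappa/K$ be finite separable and let $\epsilon\in\kappa$ be a nonsquare. There are infinitely many places of $\kappa$, unramified over $K$, at which $\epsilon$ is a unit with nonsquare residue. This follows from Chebotarev's theorem in the global case. In the other case it follows from Hilbert irreducibility applied to $\kappa(\sqrt\epsilon)/k_0(t)$.

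Choose such a place for each pair $(\kappa(P),\epsilon_P)$, in such a way that the places of $K$ below them are distinct. If $\kappa(P)/K$ is inseparable, use its maximal separable subextension and a suitable odd power of $\epsilon_P$. This is harmless, since an extension of odd degree cannot split a quaternion division algebra.

By weak approximation, choose $\delta\in K$ which is a uniformizer at each of the chosen places of $K$. Each $(\delta,\epsilon_P)$ then has a nontrivial residue, so (a) holds.

*Conclusion.* Infinitely many places of $K$ split in $L=K(\sqrt\delta)$. Take $N$ of them, and one place $w_i$ of $L$ above each. By approximation, $x\mapsto(w_i(x/\bar x))_i$ maps $L^\times$ onto $\mathbb Z^N$. Hence $L^1/(L^1)^3$ is infinite. Proposition 6.1 gives infinitely many isomorphism classes with the same norm on $U$. Since $\mathcal L$ is trivial on $Y^\circ$, the subset $U\subset Y^\circ$ is principal open. ∎

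*Proof of Theorem B(3).* Let $F$ be the fraction field of $A$. In the case of a finitely generated $\mathbb Z$-algebra, let $k$ now denote the prime field of $F$. Choose a separating transcendence basis $x_1,\dots,x_e$ of $F/k$. Let $K$ be the algebraic closure of $k(x_1,\dots,x_{e-1})$ in $F$. Then $F/K$ is a regular extension of transcendence degree one. The dimension hypotheses ensure that $K$ satisfies the assumptions of Theorem C.

After inverting an element of $A$, we may assume that $A$ contains a subring with fraction field $K$, and that the localization $KA$ is smooth over $K$. Theorem C gives a further localization of $A$ carrying infinitely many non-isomorphic octonion algebras with the same norm. Any $N$ of them, together with the isometries between their norms, descend to some subring $A[1/h]$ of that localization. They remain pairwise non-isomorphic there. ∎

## 8. Dimension at most two

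The residue fields of an algebra as in Theorem B(1) are $C_2$ fields, so octonion algebras over them split. Theorem B(1) is therefore a special case of the following result.

**Theorem 8.1.** *Let $R$ be Noetherian of dimension at most $2$, with $3\in R^\times$. If $C$ splits over the residue field of every prime of $R$, then $C$ is determined by its norm.*

We use three known facts.

* If $C$ contains an idempotent of trace 1 and norm 0, then it is a Zorn algebra $\left(\begin{smallmatrix}R&P\\P^*&R\end{smallmatrix}\right)$, where $P$ is projective of rank 3 with trivial determinant [P, §3]. If $\dim R\le1$, then $P$ is free and $C$ is split.
* If $R'$ is Noetherian of dimension at most 1, then $G_2(R')=SL_3(R')E(R')$. Here $E(R')$ is the elementary subgroup, and $SL_3$ is the long-root subgroup, which fixes the diagonal idempotents. This is Stein's surjective stability theorem [S, Theorem 4.1].
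* If $R$ is Noetherian, $P$ is projective of rank greater than $\dim R$, and $(\alpha,v)\in R\oplus P$ is unimodular, then $v+\alpha x$ is unimodular for some $x\in P$ [Ba, Chapter IV, §3].

*Proof.* **Step 1: $C$ is a Zorn algebra.** We construct an idempotent of trace 1 and norm 0, by induction on $\dim R$. The scheme of such idempotents is smooth, so we may assume that $R$ is reduced.

Choose a non-zero-divisor $s$ such that $C$ splits over $R[1/s]$. If $s$ is a unit, we are done. Otherwise $C$ splits over $R/sR$, by induction and the first fact. By smoothness it splits over the $s$-adic completion $\widehat R$.

The two splittings differ by an element $g\in G_2(R')$, where $R'=\widehat R[1/s]$. Changing the splittings moves $g$ within $G_2(\widehat R)\,g\,G_2(R[1/s])$. Since $s$ lies in the Jacobson radical of $\widehat R$, we have $\dim R'\le1$. Write $g=g_0\varepsilon$ with $g_0\in SL_3(R')$ and $\varepsilon\in E(R')$.

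For the $s$-adic topology, $R[1/s]$ is dense in $R'$, and $G_2(\widehat R)$ is open in $G_2(R')$. Approximating the parameters of the root elements in $\varepsilon$, we find $\varepsilon'\in E(R[1/s])$ with
$$g_0\varepsilon\varepsilon'^{-1}g_0^{-1}\in G_2(\widehat R).$$
So we may change the splittings to make $g=g_0$. The standard diagonal idempotents over $\widehat R$ and $R[1/s]$ then agree over $R'$. They glue, because $R=\widehat R\times_{R'}R[1/s]$.

**Step 2: every isotope is isomorphic to $C$.** An element $x$ of either off-diagonal summand $P$ or $P^*$ satisfies $x^2=0$. Thus $1+x=(1+x/3)^3$ is a cube in $C^1$. By Lemma 2.1, multiplying $a\in C^1$ on the right by $1+x$ does not change the class of $C^a$.

Let $(\alpha,v)\in R\oplus P$ be the first row of $a$. It is unimodular because $n(a)=1$. In Zorn's multiplication, right multiplication by $1+x$ with $x\in P$ replaces this row by $(\alpha,v+\alpha x)$. Right multiplication by $1+y$ with $y\in P^*$ replaces $\alpha$ by $\alpha-y(v)$.

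By the third fact, an operation of the first kind makes $v$ unimodular. An operation of the second kind then makes $\alpha=1$. Another operation of the first kind makes the row $(1,0)$. Since the norm is still one, we have reached an element $1+y$ with $y\in P^*$, which is itself a cube. Hence $C^a\cong C$ for every $a\in C^1$, and $|\mathcal N(C)|=1$ by Lemma 2.1. ∎

## References

[AG] S. Alsaody, P. Gille, *Isotopes of octonion algebras, $G_2$-torsors and triality*, Adv. Math. 343 (2019), 864–909.

[AHW] A. Asok, M. Hoyois, M. Wendt, *Generically split octonion algebras and $\mathbb A^1$-homotopy theory*, Algebra Number Theory 13 (2019), 695–747.

[Ba] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[Bi] R. Bix, *Isomorphism theorems for octonion planes over local rings*, Trans. Amer. Math. Soc. 266 (1981), 423–439.

[BS] F. van der Blij, T. A. Springer, *The arithmetics of octaves and of the group $G_2$*, Indag. Math. 21 (1959), 406–418.

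[CS] J. H. Conway, D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.

[FJ] M. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[G] P. Gille, *Octonion algebras over rings are not determined by their norms*, Canad. Math. Bull. 57 (2014), 303–309.

[GPR] S. Garibaldi, H. P. Petersson, M. L. Racine, *Albert Algebras over Commutative Rings*, Cambridge University Press, 2024.

[KPS] M.-A. Knus, R. Parimala, R. Sridharan, *On compositions and triality*, J. reine angew. Math. 457 (1994), 45–70.

[O] A. M. Odlyzko, *Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results*, Sém. Théor. Nombres Bordeaux 2 (1990), 119–141.

[P] H. P. Petersson, *Composition algebras over algebraic curves of genus zero*, Trans. Amer. Math. Soc. 337 (1993), 473–493.

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

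[S] M. R. Stein, *Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups*, Japan. J. Math. 4 (1978), 77–108.

[T] M. L. Thakur, *Cayley algebra bundles on $\mathbb A^2_K$ revisited*, Comm. Algebra 23 (1995), 5119–5130.

[V] J. Voight, *Quaternion Algebras*, Graduate Texts in Mathematics 288, Springer, 2021.
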